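\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Critical minors for linearly reducible four-point graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify linearly reducible graphs in two classes of 2-connected massless Feynman graphs with four on-shell legs. Up to three loops there are exactly three critical minors. For series-parallel graphs of any loop order there are also exactly three. Linear reducibility is defined by the Euler discriminants of the partial integrals, so the classification does not depend on a reduction algorithm. The reducible graphs include ladders crossed at both ends.
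\end{abstract}
\maketitle

\section{Introduction}

Many Feynman integrals can be computed by integrating out one Feynman parameter after another in terms of multiple polylogarithms. The method requires that, at each step, the singularities of the integrand are linear in the next parameter. Graphs with such an order of integration are called linearly reducible, and one would like to recognize them from their combinatorics.

Brown gave two algorithms which bound the singularities, the Fubini reduction \cite{Bro08} and the compatibility graph reduction \cite{Bro09}. For the first Symanzik polynomial he showed that reducibility passes to minors. Bogner and L\"uders \cite{BL} extended this statement to both Symanzik polynomials. Among massless graphs with four on-shell legs they found the critical minor $K_4$, and they suggested that few others are needed at three loops. Moore and Yeats \cite{MY} corrected and generalized the proof of minor closedness. They list four graphs $K_4$, $W_4$, $K_{2,4}$, $L$ on which the algorithm fails, and Moore \cite{Moo} described the graphs avoiding these. On the positive side, Panzer \cite{Pan} proved that planar ladder boxes and their minors are reducible, even with two legs off shell.

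To our knowledge, no list of critical minors with four legs has been proved complete, even at three loops. Moreover, the failure of an algorithm may be caused by spurious polynomials.

In this paper we work with the singularities themselves and obtain two complete lists (theorem \ref{main}). The first answers the three-loop question of \cite{BL}. The second covers all series-parallel graphs. At least four of our six critical minors are absent from the list in \cite{MY}. We do not claim our graph $\mathsf H$ as a new example, since it appears to be closely related to $L$. Our negative results also hold for the Fubini algorithm. Our positive results concern the singularities, and we do not assert that this algorithm detects them all.

Section 2 describes the singularities by Euler characteristics. Section 3 proves minor closedness in this setting and constructs the reducible families. Section 4 gives two obstructions and the classification, and section 5 concludes.

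\section{Feynman Integrals and Euler Characteristics}

All graphs are connected and massless, with four legs attached at vertices $a,b,c,d$ called \emph{roots}. The momenta satisfy $p_i^2=0$ and $\sum p_i=0$. We put
\[
s=2p_a\cdot p_b,\qquad t=2p_b\cdot p_c,\qquad u=2p_a\cdot p_c=-s-t,
\]
and fix algebraically independent complex values of $s,t$. The Symanzik polynomials are
\[
\U=\sum_T\prod_{e\notin T}\alpha_e,\qquad
\F=\sum_{(T_1,T_2)}p(T_1)^2\prod_{e\notin T_1\cup T_2}\alpha_e .
\]
The sums run over spanning trees and spanning two-forests, and $p(T_1)$ is the momentum entering $T_1$. We regard $\U,\F$ as forms of degree one in each $\alpha_e\in\PP^1$. Then $\alpha_e=0$ gives the contraction $G//e$ of a non-loop, and $\alpha_e=\infty$ gives the deletion of a non-bridge. In a minor, legs follow their vertices. Graphs differing by a permutation of the legs are identified. Let $\Lambda$ be the class of 2-connected graphs with four distinct roots.

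The Feynman integrand is a product of powers of $\U$, $\F$ and the $\alpha_e$. For generic exponents, the singular locus of such an integral is its Euler discriminant, where the Euler characteristic of the space of integration drops \cite{FMT,MH}. We apply this description to partial integrals.

Write $[P=0]$ for the indicator function of a zero set, and $\int$ for the integral of a constructible function with respect to the Euler characteristic. This integral is additive and satisfies Fubini's theorem. To an edge $e$ we associate three \emph{operations}: evaluation at $\alpha_e=0$, evaluation at $\alpha_e=\infty$, and integration over $\alpha_e\in\C^*$.

For a set $I$ of edges, let $\mathcal E_I$ be the $\mathbb Z$-span of the functions obtained from $1$, $[\U\ne0]$, $[\F\ne0]$ and $[\U\F\ne0]$ by applying one operation for each $e\in I$. The span is unchanged if we integrate over $\C$ or $\PP^1$, or if we start from $1$, $[\U=0]$, $[\F=0]$ and $[\U=\F=0]$. Computing with these functions resembles the point counts of \cite{Ste,BS}.

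A function \emph{jumps} along an irreducible hypersurface if its generic value there differs from its generic value overall. Let $\mathcal L_I$ be the set of hypersurfaces along which some member of $\mathcal E_I$ jumps. It collects the Euler discriminants of all faces of the domain of integration. It lies in the Landau variety of \cite{Bro09}, because Euler characteristics are constant in a locally trivial fibration.

The first assertion of the next lemma is the purity theorem of \cite{MH}. The same idea gives the second.

\begin{lemma}\label{const}
Every $\varphi\in\mathcal E_I$ is constant outside $\mathcal L_I$. It is also constant on every smooth irreducible locally closed hypersurface $Y$ which meets no member of $\mathcal L_I$ other than $\overline Y$.
\end{lemma}

\begin{proof}
We may assume $\varphi(\beta)=\chi(X_\beta)$, where $\pi:X\to B$ is a hypersurface complement in $(\C^*)^k\times B$ and $B$ is an affine chart. Let $\mathbb L$ be the local system of the integrand for very general exponents. The fibres have finitely many topological types, and their twisted cohomology vanishes outside degree $k$ \cite[Theorem 2.4]{AFST}. Hence $R\pi_!\mathbb L=\mathcal G[-k]$ for a sheaf $\mathcal G$ whose stalks have rank $(-1)^k\varphi$.

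Since $\pi$ is affine, $R\pi_!$ is left exact for the perverse $t$-structure \cite[4.1.2]{BBD}. So the local cohomology of $\mathcal G$ along a subvariety vanishes in degrees below its codimension. In particular, no section is supported on a hypersurface, and sections extend uniquely across codimension two.

By the first property, $\mathcal G$ is locally constant near a generic point of any hypersurface where its rank does not drop. By the second, it is locally constant outside $\mathcal L_I$.

Now take a small ball $V$ around a point of $Y$. Outside a proper closed subset $Z$ of $Y$, the stalks on $V\cap Y$ form a fixed subspace of the sections over $V\setminus Y$. This subspace is $\mathcal G(V\setminus Z)=\mathcal G(V)$. Thus the rank is constant on $Y$.
\end{proof}

\section{Linear Reducibility}

We call a function \emph{linear in $\alpha_e$} if it jumps only along hypersurfaces of degree at most one in $\alpha_e$. Equivalently, for generic values of the other variables, its exceptional points on the $\alpha_e$-line are rational functions of those variables.

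\begin{definition}
$G$ is \emph{linearly reducible} if its edges have an order $e_1,\dots,e_n$ such that, for every $k$, all functions in $\mathcal E_{\{e_1,\dots,e_{k-1}\}}$ are linear in $\alpha_{e_k}$.
\end{definition}

By homogeneity, the condition always holds for the last two edges.

\begin{lemma}\label{minor}
Every minor of a linearly reducible graph is linearly reducible in the induced order. Every Fubini reducible graph is linearly reducible.
\end{lemma}

\begin{proof}
Delete or contract $f$, and let $I$ be the set of edges preceding some $e\ne f$. If $f\in I$, the functions of the minor belong to $\mathcal E_I$. Otherwise they are restrictions of members of $\mathcal E_I$ to $\alpha_f=0$ or $\infty$. By lemma \ref{const} they jump only where this hyperplane meets other members of $\mathcal L_I$. So they are linear in $\alpha_e$.

Next suppose that, apart from hyperplanes $\alpha_f=0,\infty$, the set $\mathcal L_I$ lies in the zero sets of polynomials $g_i\alpha_e+h_i$. Away from the non-zero polynomials among $g_i$, $h_i$ and $g_ih_j-g_jh_i$, the distinct roots form disjoint smooth hypersurfaces. By lemma \ref{const}, the three operations give constant functions there. Thus one Fubini step bounds $\mathcal L_{I\cup\{e\}}$. Since $\mathcal L_I$ depends only on the set $I$, the bounds from different orders may be intersected, as in \cite{Bro08,BL}.
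\end{proof}

\subsection{Networks with one root}
A \emph{network} is a graph with terminals, at which it is attached to the rest of $G$. A \emph{step} adds an edge in series at one terminal or in parallel between two terminals. We always integrate the edges of a network in the reverse order of their construction. For a partition $P$ of some vertices, $\Phi(P)$ is the spanning forest polynomial \cite{BY}: the sum of $\prod_{e\notin T}\alpha_e$ over spanning forests $T$ with one component for each part.

A network $N$ with terminals $1,2$ and one root $r$ has the \emph{state}
\[
n=(n_0,n_1,n_2)=\big(\U_N,\ \Phi(1|2r),\ \Phi(2|1r)\big).
\]
Since $p_r^2=0$, both Symanzik polynomials of $G$ are linear forms in $n$.

An \emph{ear} $r$ on $12$ is a path $1r2$. It arises by two series steps from a single vertex, of state $(1,0,0)$. A \emph{corner ladder} is obtained from an ear by steps. Let $v_0,v_1,v_2$ be the standard basis. Up to a factor, a step acts by $n\mapsto n+\eta\,\mu(n)v$, where
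\[
(\eta,\mu,v)=(\alpha,n_0,v_1),\quad(\alpha,n_0,v_2),\quad(1/\alpha,\,n_1+n_2,\,v_0).
\]
We call $v$ its \emph{centre}. Note that $\mu(v)=0$. For a scale-invariant function $\varphi$ of the state, the operations give
\begin{equation}\label{ops}
\varphi(n),\qquad\varphi(\mu(n)v),\qquad\int_{\eta\in\C}\varphi(n+\eta\,\mu(n)v).
\end{equation}

Regard the variables outside $N$ as generic parameters. Call $\varphi$ \emph{split} if, on $\PP^2$, it lies in the algebra generated by the indicator functions of some lines and at most one smooth conic. We require that the conic contains the centres of the steps used, and that the curves and their intersection points are rational in the parameters.

A split function is linear in the next edge, since the state moves on a line through a centre. Off $\mu=0$, the integral in (\ref{ops}) depends only on that line. It is exceptional only if the line is one of the curves, contains an intersection point, or is tangent to the conic at $v$. These lines and the line $\mu=0$ are rational and contain $v$, so they meet the conic in rational points. Hence the functions (\ref{ops}) are split again.

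Call a subspace a \emph{flat} if it is spanned by some of $v_0,v_1,v_2,v_1-v_2$. If $V$ is a flat, so are $V+\C v$ and $V\cap\ker\mu$. For $V\not\subset\ker\mu$, the integral of the last function in (\ref{ops}) over $\PP(V)$ is
\[
\int_{\PP(V\cap\ker\mu)}\varphi\ +\int_{\PP(V+\C v)\setminus\ker\mu}\varphi,
\]
because the fibres of an affine surjection have Euler characteristic one. The middle function gives a combination of $\varphi(v)$ and $\varphi(0)$. By induction on the steps we obtain:

\begin{lemma}\label{corner}
A split function stays linear in the next edge throughout the integration of a corner ladder. For any $\varphi$, the final results are integer combinations of $\varphi(0)$ and the integrals $\int_{\PP(V)}\varphi$ over flats.
\end{lemma}

We shall use two consequences.

First, the indicator function of a subspace $W$ has integral $\dim(V\cap W)$. So if the order starts with a corner ladder, the results depend only on which \emph{test polynomials} vanish. These are the entries and $2\times2$ minors of the matrix of values of $\U,\F$ at $v_0,v_1,v_2,v_1-v_2$.

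Second, if only $N$ remains, homogeneity makes $\varphi$ invariant under rescaling $n_0$ alone. Then
\begin{equation}\label{last}
\varphi\text{ lies in the algebra generated by }[n_0=0]\text{ and }[n_1=\kappa n_2],\ \kappa\in\PP^1,
\end{equation}
and is therefore split.

\begin{lemma}\label{sp}
Replacing an edge $e$ by two edges $e',e''$ in series or in parallel preserves linear reducibility.
\end{lemma}

\begin{proof}
Put $e',e''$ in the place of $e$ in the order. Until $e'$ is integrated, the functions are the old ones, with $\alpha_e$ replaced by an expression which is a M\"obius function of each new variable. After $e'$, the exceptional values of $\alpha_{e''}$ are $0$, $\infty$ and those of $\alpha_e$. After $e''$, the argument with flats, in dimension two, gives combinations of constants and the three operations on $\alpha_e$.
\end{proof}

\subsection{Ladders}
The following recursions are of the kind used in \cite{BS,Pan}. Consider the quadric
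\[
\psi\Delta=q,\qquad q=x_1x_2+x_2x_3+x_3x_1+w^2 .
\]
For $\{i,j,k\}=\{1,2,3\}$ it is preserved by the moves
\begin{align*}
X_i:&\quad x_i\mapsto x_i+\eta\psi,\quad\Delta\mapsto\Delta+\eta(x_j+x_k),\\
Z_i:&\quad x_i\mapsto x_i+\eta\Delta,\quad\psi\mapsto\psi+\eta(x_j+x_k).
\end{align*}
For a network $J$ with terminals $1,2$ and roots $c,d$, define the state by $\psi=\U_J$, $\Delta=\Phi(1|2|cd)$ and
\begin{gather*}
m+w=\Phi(1d|2c),\qquad m-w=\Phi(1c|2d),\\
x_1=\Phi(1|2cd)+m,\quad x_2=\Phi(2|1cd)+m,\quad x_3=\Phi(12|cd)-m .
\end{gather*}
By deletion and contraction, the series steps are $X_1,X_2$ with $\eta=\alpha$. Up to a factor, the parallel step is $Z_3$ with $\eta=1/\alpha$.

For a network with three terminals and no other root, put $\psi=\U$, $\Delta=\Phi(1|2|3)$, $x_i=\Phi(i|jk)$ and $w=0$. A series step at $i$ is $X_i$, and a parallel step between $j$ and $k$ is $Z_i$.

We define a space $\mathcal C$ of functions of $(x_1,x_2,x_3)$ on each of the slices $w=1$ and $w=0$.

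On $w=1$, let $C_i(\kappa)$ be the cylinder $x_jx_k+\kappa(x_j+x_k)+1=0$, and let $C_i(\infty)$ be the plane $x_j+x_k=0$. Let $\mathcal A_i$ be the algebra generated by the indicator functions of the $C_i(\kappa)$ and of all planes $x_l=\kappa$, $l=1,2,3$. Let $\mathcal C$ be the additive span of $\mathcal A_1,\mathcal A_2,\mathcal A_3$ and the functions $[q=\kappa]$.

On $w=0$, let $\mathcal C$ be the algebra generated by $[q=0]$ and the planes which contain a coordinate axis. These planes may depend rationally on parameters.

We claim that $\mathcal C$ is stable under integration over $x_i\in\C$ and under multiplication by $[q=0]$ and by $[q=x_j+x_k=0]$.

For $w=0$ only the integration needs an argument. It gives a homogeneous function of two variables. Its exceptional ratios are rational, because each plane meets the cone $q=0$ in an axis and one further line.

For $w=1$, integration over $x_1$ preserves $\mathcal A_1$. It turns members of $\mathcal A_2$ and $\mathcal A_3$ into sums of products of functions of one variable. It sends $[q=\kappa]$ to
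\[
[x_2+x_3\ne0]+[x_2+x_3=0,\ x_2x_3+1=\kappa].
\]
The set $q=x_j+x_k=0$ is a pair of lines parallel to an axis, and every constructible function on it lies in $\mathcal C$. Finally,
\begin{equation}\label{cyl}
q=\big(x_jx_k+\kappa(x_j+x_k)+1\big)+(x_i-\kappa)(x_j+x_k).
\end{equation}
So $q=0$ meets the plane $x_i=\kappa$ in its intersection with $C_i(\kappa)$, and meets $C_i(\kappa)$ in that curve and the pair of lines. It meets a curve in points or whole components. The claim follows.

Let $\mathcal M$ consist of the functions on the slice of the form
\[
f_0+f_1[\psi=0]+f_2[\Delta=0]+f_3[\psi=\Delta=0],\qquad f_l\in\mathcal C .
\]
Integrate such a function along $X_i$ over $\eta\in\C$. Where $\psi\ne0$, the result is $\int_{x_i}(f_0+f_2[q=0])$. Where $\psi=0$, we have $q=0$ and the result is
\[
f_0+f_1+(f_2+f_3)\big(1-[x_j+x_k=0][\Delta\ne0]\big).
\]
By the claim, the integral lies in $\mathcal M$.

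Our functions are defined on the whole quadric, or on its part $w=0$. By homogeneity they are invariant under rescaling the state and under $(\psi,\Delta)\mapsto(\lambda\psi,\Delta/\lambda)$. At $\eta=\infty$ the state has only the two entries $\psi$ and $x_j+x_k$, so the value there depends only on which of them vanish. The move $Z_i$ is treated by exchanging $\psi$ and $\Delta$. All generators of $\mathcal C$ have degree at most one in each $x_i$. We have shown:

\begin{lemma}\label{ladder}
An invariant function in $\mathcal M$ is linear in the parameter of each move, and the three operations take it to invariant functions in $\mathcal M$.
\end{lemma}

\subsection{Reducible families}
A \emph{fan} is a corner ladder built from an ear without further series steps at terminal $1$. Let $\mathsf H$ be the complete graph on $1,2,3,4$ with the edges $12$ and $13$ replaced by paths $1ab2$ and $1cd3$.

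\begin{proposition}\label{fam}
The following graphs are linearly reducible.
\begin{itemize}
\item[(A)] The parallel union of $N_a$, $N_b$ and $J$, where $J$ arises by steps from the parallel union of $N_c$ and $N_d$, and the four $N_r$ are corner ladders.
\item[(B)] A cycle of networks $N_b,N_c,N_d$, with $a$ at the common terminal $1$ of $N_b$ and $N_d$. Here $N_c$ is a corner ladder and $N_d$ is a fan. The network $N_b$ arises by steps from an ear, or from $K_4\backslash12$ with one edge replaced by an ear.
\item[(C)] The graph $\mathsf H//d3$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $(a_0,a_1,a_2)$ for the state of $N_a$ and $A=a_1+a_2$, and similarly for the other roots.

(A) We integrate $N_a$, $N_b$, the steps of $J$, $N_c$ and $N_d$, in this order. With $R=x_1+x_2$ and $\theta=(u-t)/s$, sorting the forests gives
\begin{gather*}
\U=(a_0B+b_0A)R+AB\psi,\qquad
\F/s=(a_0B+b_0A)\Delta+\sum_{i,j=1}^2a_iK_{ij}b_j,\\
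K=\begin{pmatrix}x_2+x_3&x_3+\theta w\\x_3-\theta w&x_1+x_3\end{pmatrix}.
\end{gather*}
Lemma \ref{corner} applies to $N_a$. The values of $\U$ and $\F$ at $v_0$ are divisible by $B$, and $\U$ vanishes at $v_1-v_2$. So all test polynomials are products of linear forms in the state of $N_b$, and the lemma applies to $N_b$ as well.

The results are integrals over products of two flats. We show that they lie in $\mathcal M$ on $w=1$.

On the part $A=0$ we have $\U=a_0BR$ and
\[
\F/s=a_0B\Delta+a_1\big((x_2+\theta)b_1-(x_1-\theta)b_2\big).
\]
Its contribution depends only on which of $\Delta$, $R$, $x_2+\theta$, $x_1-\theta$ vanish, and these last three conditions lie in $\mathcal A_3$. The parts $B=0$ and $A=B=0$ are treated in the same way.

On $AB\ne0$, the variables $a_0,b_0$ act as the move $Z_3$ with $\eta=a_0/A+b_0/B$. By lemma \ref{ladder} it suffices to treat $a_0=b_0=0$. The contribution is then a sum of terms, each depending only on $[\psi=0]$ and the rank of $K$ on one pair of flats. On two one-dimensional flats, $K$ is $x_i+x_j$ or $x_i\pm\theta$, up to sign. On flats of dimensions one and two, it vanishes on a line parallel to an axis. Finally $K\ne0$ and $\det K=q-1+\theta^2$. All these conditions lie in $\mathcal C$.

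For the parallel union of $N_c$ and $N_d$ we have $\Delta=0$ and $\psi=c_0D+d_0C$. The $x_i$ and $2w=c_1d_2-c_2d_1$ are independent bilinear forms in $(c_1,c_2)$ and $(d_1,d_2)$, with $q=0$. In particular $w\not\equiv0$, so lemma \ref{ladder} covers the steps of $J$.

After these steps, invariance shows that the functions depend on the state of $N_c$ only through $[\psi=0]$ and $c_1:c_2$. By (\ref{cyl}), the exceptional ratios solve equations $x_i=\kappa w$ or $w=0$, which are linear in $c_1,c_2$. So the functions are split for $N_c$. By (\ref{last}) they are then split for $N_d$.

(B) We integrate $N_c$, $N_d$, $N_b$. Normalizing $b_0=1$, we have
\[
\U=c_0(d_0B+D)+(c_1+c_2)d_0,\qquad
\F=c_0(tb_1d_2+sb_2d_1)+sc_1d_1+tc_2b_1d_0 .
\]
In the plane $(d_0:d_1:d_2)$, the test polynomials of $N_c$ define the lines
\[
d_0,\quad d_1,\quad tb_1d_2+sb_2d_1,\quad sd_1-tb_1d_0,\quad tb_1(d_0B+d_1)-sb_2d_1,\quad d_0B+D
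\]
and the smooth conic $sd_1(b_1d_0+D)=tb_1d_0d_2$. The conic contains $v_0$, $v_2$ and $v_1-v_2$. Each line contains one of these points, so all intersections are rational.

The steps of a fan have centres $v_0,v_2$, except for the edge $ad$, which we integrate last. That edge moves the state on the line $d_2=0$, which also contains $v_0$. So all edges of $N_d$ are linear. Property (\ref{last}) then covers the steps of $N_b$, and a final ear.

It remains to treat $K_4\backslash12$, starting from (\ref{last}). Suppose the ear is on $13$. With $b$ as third terminal, this network arises from three isolated terminals by steps: a triangle, two series edges and one parallel edge. Since $(n_0,n_1,n_2)=(\psi,x_1,x_2)$, lemma \ref{ladder} applies with $w=0$.

Up to symmetry, the only other case is an ear on $34$. Let $y_1,y_2,z_1,z_2,r_1,r_2$ be the variables of $13,14,23,24,b3,b4$, and put $Y=y_1+y_2$, $Z=z_1+z_2$. The state is
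\[
\begin{pmatrix}YZ\\y_1y_2Z\\z_1z_2Y\end{pmatrix}
+r_1\begin{pmatrix}Y+Z\\y_2(y_1+z_1)\\z_2(y_1+z_1)\end{pmatrix}
+r_2\begin{pmatrix}Y+Z\\y_1(y_2+z_2)\\z_1(y_2+z_2)\end{pmatrix}.
\]
We integrate the ear by lemma \ref{corner}. The results depend on the ranks of the forms $n_0$, $n_1-\kappa n_2$ on flats. The factors of the corresponding minors are among
\begin{gather*}
y_i,\quad z_i,\quad Y,\quad Z,\quad Y+Z,\quad y_1z_2-y_2z_1,\\
y_i-\kappa z_i,\quad y_iZ-\kappa z_iY,\quad y_1y_2Z-\kappa z_1z_2Y .
\end{gather*}
They have degree at most one in each of $y_1,z_1$. Each curve of bidegree $(1,1)$ contains two of the points $(0,0)$, $(-y_2,-z_2)$, $(\infty,\infty)$. Any two such curves therefore share a rational point, and all intersections are rational. We may integrate $y_1$ and then $z_1$, which leaves two variables.

(C) Delete the ear $a$ and replace the ear $c$ by an edge with variable $c_1+c_2$. Let $(\psi,\Delta,x_i)$ be the state of the resulting network with terminals $1,b,d$. With $\gamma=c_1/(c_1+c_2)$ and $\kappa=u(1-\gamma)/s$,
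\[
\U=x_1+x_2+(a_1+a_2)\psi,\qquad
\F/s=\gamma\Delta+a_1(x_2+\gamma x_3)+a_2(\gamma x_3+\kappa x_1).
\]
Using $\psi\Delta=q$, the $2\times2$ test minors of the ear $a$ are, up to sign,
\begin{gather*}
\psi(x_2-\kappa x_1),\qquad(x_1+x_2)(x_2-\kappa x_1),\\
x_2\big((1-\gamma)x_1+x_2\big),\qquad x_1\big(\kappa x_1+(\kappa-\gamma)x_2\big).
\end{gather*}
Every plane occurring here or in the entries contains an axis. So after this ear the functions lie in $\mathcal M$ with $w=0$. The edges $b2,23,24,14,34$ are successive steps, and lemma \ref{ladder} applies. Two variables remain.
\end{proof}

\section{Classification by Critical Minors}

Let $\mathsf S_0$ be the triangle $123$ with additional ears $b$ on $12$, $c$ on $23$ and $d$ on $13$, and with $a$ at vertex $1$. Each ear forms a triangle $N_b$, $N_c$ or $N_d$ with its base. We modify $\mathsf S_0$ in four ways.
\begin{itemize}
\item $\mathsf S_1$: replace the ear $d$ by a path $1ad3$.
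\item $\mathsf S_2$: replace the edge $13$ by an ear $a$.
\item $\mathsf S_3$: split vertex $1$ into $1\in N_b$ and $1'\in N_d$, and join them by an ear $a$.
\item $\mathsf T$: replace the edges $12,23,13$ by a star $14,24,34$.
\end{itemize}
In $\mathsf S_1,\mathsf S_2,\mathsf S_3$ the leg $a$ moves to the new vertex. These graphs have four loops. The graph $\mathsf T$ has three loops and is a contraction of the tennis court. By $K_4$ we mean the complete graph with a leg at each vertex.

\begin{theorem}\label{main}
Let $G\in\Lambda$.
\begin{enumerate}
\item If $G$ has at most three loops, it is linearly reducible if and only if none of $K_4,\mathsf T,\mathsf H$ is a minor of $G$.
\item If $G$ is series-parallel, it is linearly reducible if and only if none of $\mathsf S_1,\mathsf S_2,\mathsf S_3$ is a minor of $G$.
\end{enumerate}
No graph with one of these six minors is linearly reducible or Fubini reducible. All six are critical: their proper minors in $\Lambda$ are linearly reducible.
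\end{theorem}

\subsection{Two obstructions}
A \emph{corner} of $G$ is a set of edges with two specified vertices, such that no other vertex is shared with the remaining edges and at most one of its other vertices is a root. The next lemma plays the role for $\F$ which the first obstruction of \cite{BCDY} plays for $\U$.

\begin{lemma}\label{first}
In a linear reduction of $G\in\Lambda$, the first two edges $e,f$ lie in a common corner.
\end{lemma}

\begin{proof}
View $G$ as an electrical network with resistances $\alpha_g$ and vector-valued currents $j_g$ driven by the external momenta. Kirchhoff's laws give
\[
\partial_e(\F/\U)=j_e^2,\qquad\partial_fj_e=\tau j_f .
\]
The transfer coefficient $\tau$ is non-zero because $e$ and $f$ lie on a cycle. The function $\int_{\alpha_e\in\PP^1}[\U=\F=0]$ jumps along every factor of the resultant $\U\partial_e\F-\F\partial_e\U=(\U j_e)^2$. So the discriminant of this resultant in $\alpha_f$ must be a square. Since $\U j_e$ is affine in $\alpha_f$, this says that the norm $\omega^2$ of $\omega=\U\,j_e\wedge j_f$ is the square of a polynomial.

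By the Cauchy--Binet formula,
\begin{equation}\label{omega}
\omega=\sum_T\pm\,p(T_1)\wedge p(T_2)\prod_{g\notin T\cup\{e,f\}}\alpha_g ,
\end{equation}
where $T=(T_1,T_2,T_3)$ runs over the three-forests which $e,f$ complete to a spanning tree. Write
\[
\omega=x\,p_b\wedge p_c+y\,p_c\wedge p_a+z\,p_a\wedge p_b,\qquad x,y,z\in\mathbb Z[\alpha].
\]
Then $-4\omega^2=\lambda(tx,uy,sz)$, with $\lambda$ the K\"all\'en function. As a quadratic form in $s,t$, this has discriminant $-16xyz(x+y+z)$. The four factors are proportional to the four products $\omega\wedge p_r$.

We claim that one of them vanishes. If $\omega^2$ is a square in $\C[\alpha]$, Gauss's lemma gives $\omega^2=k(s,t)P^2$, with $k$ of degree zero or two. In degree zero the discriminant vanishes. In degree two, $P$ is independent of $s,t$. Setting $s$, $t$ or $u$ to zero shows that $x+y$, $y+z$ and $z+x$ are constant multiples of $P$. Then (\ref{omega}) makes $\omega$ a multiple of a single $p_r\wedge p_{r'}$. This proves the claim. Say $\omega\wedge p_a=0$.

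The monomials in (\ref{omega}) are distinct, so no forest $T$ there separates $b,c,d$ from each other. Add two new edges $bc,bd$ to $G$. No forest is then completed to a spanning tree both by $e,f$ and by $bc,bd$.

Tutte's linking theorem \cite[section 8.5]{Oxl} says that the largest connectivity between two disjoint sets, in a matroid minor on their union, equals the smallest connectivity of a partition separating them. Here it gives a partition $(E_1,E_2)$ with $e,f\in E_1$ and $bc,bd\in E_2$, of connectivity at most one. This means that the number of vertices shared by $E_1$ and $E_2$ is at most their total number of components. By 2-connectedness each component contains at least two shared vertices, hence exactly two. The complement of the component containing $bc,bd$ is the required corner.
\end{proof}

For two ears $r,r'$ with edge variables $r_1,r_2$ and $r_1',r_2'$, we can write
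\[
\F=\sum_{i,j=0}^2r_iF_{ij}r'_j,\qquad r_0=r_0'=1 .
\]

\begin{lemma}\label{second}
Let $f,g$ be edges outside both ears. Suppose that
\begin{itemize}
\item[(i)] $\det(F_{ij})\ne0$;
\item[(ii)] the $2\times2$ minors of the last two rows have no common factor;
\item[(iii)] for generic values of the other variables, the entries of these rows have no common zero $(\alpha_f,\alpha_g)\in\PP^1\times\PP^1$.
\end{itemize}
Then no linear reduction starts with the ear $r$ followed by $f,g$.
\end{lemma}

\begin{proof}
Put $F_i=\sum_jF_{ij}r_j'$. Fix the other variables generically, and let $Z\subset\PP^1\times\PP^1\times\C^2$ be given by $F_1=F_2=0$. Each component has dimension at least two. Where the two rows have rank two, $Z$ is the graph of a rational map. By (ii) and (iii), the rest consists of finitely many lines. So $Z$ is irreducible and generically reduced.

Two curves of bidegree $(1,1)$ meet twice, so $Z$ has degree two over the $r'$-plane. If $\alpha_g$ were a rational function of $r'$ on $Z$, the linear equations would make $\alpha_f$ rational too. Hence eliminating $\alpha_f$ gives an irreducible hypersurface of degree two in $\alpha_g$.

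Now
\[
\int_{(r_1,r_2)\in\C^2}[\F\ne0]=[F_1=F_2=0\ne F_0],
\]
and $F_0$ is generically non-zero on $Z$ by (i). The integral of this function over $\alpha_f\in\PP^1$ jumps along that hypersurface.
\end{proof}

\subsection{The six graphs are not reducible}
In each case we suppose that a linear reduction exists. By lemma \ref{minor}, the obstructions apply to all minors in $\Lambda$ with the induced order.

\emph{The graph $K_4$.} No two edges share a corner, which contradicts lemma \ref{first}.

\emph{The graphs $\mathsf S_i$.} Suppose the order starts in a triangle $N_r$, and let $f$ be the first edge outside it. If $f$ shares no corner with an edge of $N_r$, at least two edges of $N_r$ precede $f$. For either end $v$ of the base, one of them, $e$, differs from $rv$. Contract $rv$ and delete the third edge. Now $e,f$ are the first two edges. We call this \emph{collapsing $N_r$ to $v$}.

The maximal corners of $\mathsf S_0$ are $N_b,N_c,N_d$. If an order starts in $N_b$, collapse $N_b$ to $2$. Then $e$ shares no corner with another edge, a contradiction. The same holds for $N_d$. So every reduction of $\mathsf S_0$ starts in the triangle opposite to $a$.

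Each of $\mathsf S_1,\mathsf S_2$ contracts to $\mathsf S_0$ in two ways. Contracting $1a$ makes $N_c$ the opposite triangle. Contracting $d3$ in $\mathsf S_1$, or $a3$ in $\mathsf S_2$, makes it $N_b$. No first edge is compatible with both.

In $\mathsf S_3$, the first edge not incident with $a$ lies in $N_c$, as we see by contracting the ear $a$. If an edge at $a$ came first, contracting the other one would contradict lemma \ref{first}. So the order starts in $N_c$. By symmetry, the first edge $f$ outside $N_c$ lies in $N_b\cup\{a1\}$. Collapse $N_c$ to $2$. The only maximal corner containing $e$ is $\{e,a1'\}\cup N_d$, which misses $f$.

\emph{The graph $\mathsf T$.} A \emph{diamond} is a square of four roots with one diagonal. In a diamond, edges at different vertices of degree two share no corner.

The first two edges of $\mathsf T$ form an ear. If it is $b$, contract $b2$. The edge $1b$ then shares no corner with another edge. The ear $d$ is excluded in the same way, so the ear is $c$.

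Suppose that the third or fourth edge is outside the star. Let $f$ be the earliest such edge, by symmetry in the ear $b$. Contract $2c$ and $d3$. Reduce the star to a diagonal $12$, keeping one of $14,24$ which does not precede $f$. The result is a diamond whose first edges $c3,f$ contradict lemma \ref{first}.

So the third and fourth edges lie in the star. Let $(\psi,\Delta,x_i)$ be its state, and put $b_1=\alpha_{1b}$, $c_1=\alpha_{2c}$, $d_1=\alpha_{1d}$. For the ears $c,b$,
\[
(F_{ij})=\begin{pmatrix}
0&td_2\Delta&sd_1\Delta\\
sd_1\Delta&sd_1x_3+td_2x_1&sd_1(x_1+x_3)\\
0&t(\Delta+Dx_2+d_2x_1)&sd_1x_1
\end{pmatrix}.
\]
We treat $d_1,d_2$ as generic constants. The determinant is a non-zero multiple of $\Delta^2(\Delta+Dx_2)$. Two of the minors in (ii) are multiples of $\Delta x_1$ and $\Delta(\Delta+Dx_2+d_2x_1)$. The third is a non-zero multiple of $x_1x_3$ modulo the irreducible form $\Delta$. So they have no common factor.

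The entries in (iii) span $\Delta,x_1,x_2,x_3$, and these span all bilinear forms in any two edges of the star. Lemma \ref{second} gives a contradiction.

\emph{The graph $\mathsf H$.} The first two edges are adjacent on one of the two paths, say $1ab2$. Pass to $\mathsf H//b2$. There the order must start with the ear $a$.

Let $M$ be the network with terminals $1,2,d$ and edges $14,24,34,23,3d$, with variables $\beta_1,\dots,\beta_5$. Suppose that at most one edge of $M$ precedes the first edge $f$ of the ear $c$. One of the pairs $\{14,23\}$, $\{14,24\}$, $\{34,23\}$ avoids that edge. Keeping this pair, reduce $M$ to the path $1d2$, and contract $1a$. The result is a diamond whose first edges $ab,f$ contradict lemma \ref{first}.

So the third and fourth edges lie in $M$, whose state is
\begin{gather*}
\psi=\beta_2+\beta_3+\beta_4,\quad x_1=\beta_1\psi+\beta_2\beta_3,\quad
x_2=\beta_2\beta_4,\quad x_3=\beta_5\psi+\beta_3\beta_4,\\
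\Delta=\beta_1\beta_4(\beta_2+\beta_3)+\beta_2\beta_3\beta_4+\beta_5(x_1+x_2).
\end{gather*}
For the ears $a,c$, with $a_1=\alpha_{1a}$ and $c_1=\alpha_{1c}$,
\[
(F_{ij})=\begin{pmatrix}0&s\Delta&0\\s\Delta&s(x_2+x_3)&sx_2\\0&sx_3&ux_1\end{pmatrix}.
\]
The determinant is $-s^2u\Delta^2x_1$. The minors in (ii) are multiples of $\Delta x_1$, $\Delta x_3$ and $u\psi\Delta+tx_2x_3$. The forms $x_1,x_3$ are coprime. The form $\Delta$ is irreducible, being the first Symanzik polynomial of the 2-connected graph obtained by identifying the terminals. So (ii) holds.

A common zero in (iii) has $\Delta=x_1=x_2=x_3=0$. As a form on $(\PP^1)^5$, $x_2$ vanishes only if $\beta_2$ or $\beta_4$ is $0$, or one of $\beta_1,\beta_3,\beta_5$ is $\infty$. Up to the symmetry $\beta_i\leftrightarrow\beta_{6-i}$ there are three cases:
\begin{align*}
\beta_2=0:&\quad(x_1,x_3)=\big(\beta_1(\beta_3+\beta_4),\ \beta_5(\beta_3+\beta_4)+\beta_3\beta_4\big),\\
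\beta_3=\infty:&\quad(x_1,x_3)=(\beta_1+\beta_2,\ \beta_4+\beta_5),\\
\beta_1=\infty:&\quad(x_1,\Delta)=\big(\psi,\ \beta_4(\beta_2+\beta_3)+\beta_5\psi\big).
\end{align*}
Each pair is coprime, so it cannot vanish when only one further variable is non-generic. Thus (iii) holds, and lemma \ref{second} gives a contradiction.

\subsection{Completeness of the lists}

\begin{proof}[Proof of theorem \ref{main}]
The negative statements follow from the previous subsection and lemma \ref{minor}. For the converses, lemma \ref{sp} lets us assume that $G$ is simple and that all its vertices of degree two are roots.

\emph{Series-parallel graphs.} Suppose $G$ has no minor $\mathsf S_1,\mathsf S_2,\mathsf S_3$. Its decomposition along two-vertex cuts is a tree of alternating polygons and bonds, glued along virtual edges \cite[section 8.3]{Oxl}. If $G$ is a polygon, it is a minor of a graph (A). Otherwise each leaf is a polygon with a root of degree two. The branch behind a virtual edge of a polygon begins with a bond and contains a leaf. So it has a triangle $N_r$ as a minor.

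Suppose first that every polygon has at most two virtual edges. Choose a root of degree two in each leaf, and treat each other root $r$ as follows.

If $r$ is not an end of a bond, add a chord from $r$ across its polygon. Choose it to separate the two virtual edges, or the virtual edge and the chosen root. Now $r$ is an end of a bond. Add an ear to this bond and move the leg to it. The new graph has $G$ as a minor.

In the end the tree has four leaves, each an ear, and it branches only at bonds. The paths of the tree are sequences of steps, so this is a graph of type (A).

Suppose next that a polygon has at least three virtual edges. Four would give the minor $\mathsf S_3$, so there are three. Assume that one branch has two roots $a,d$ in its interior, and follow the tree towards them. If they separate at a bond, we obtain $\mathsf S_2$. If they separate on a polygon, we obtain a path through both. The first bond of the branch supplies an edge parallel to this path, giving $\mathsf S_1$.

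So the fourth root $a$ lies on the polygon. Then $G$ is a cycle of three corner ladders with $a$ between $N_b$ and $N_d$. If both have a series step at $a$ after a parallel step, we obtain $\mathsf S_3$. Otherwise one is a fan, and $G$ is of type (B). Proposition \ref{fam} and lemma \ref{minor} now give (2).

\emph{Three loops.} A series-parallel graph with at most three loops is reducible by (2). Any other $G$ with at most three loops is a subdivision of the complete graph on $1,2,3,4$.

Associate to each root its branch vertex, or the two ends of the edge it subdivides. A system of distinct representatives gives the minor $K_4$. Otherwise, by Hall's theorem, three roots lie on one closed edge or all four lie on a triangle.

Let three roots lie on the closed edge $12$. If the fourth root is not interior to $12$, then $G$ is a minor of a graph (B). If all four are interior, the two outer edges of this path enter $\U,\F$ only through their sum. The polynomials are then those of a series extension of the previous case.

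Finally let all roots lie on a triangle, with no three on a closed edge. Then at least two sides are subdivided. If all three are, $\mathsf T$ is a minor. If exactly two are, their common vertex is not a root and each closed side carries two roots. So $G$ is $\mathsf H$ or a minor of the graph (C). This proves (1).

\emph{Criticality.} It suffices to show that no graph in either list is a minor of another graph in that list. The graphs $\mathsf T$ and $\mathsf H$ violate Hall's condition, so they have no minor $K_4$. The graph $\mathsf T$ has fewer edges than $\mathsf H$, but more subdivided edges. The graphs $\mathsf S_1,\mathsf S_2$ are distinct and simple, with ten edges and four loops. The only such minor of $\mathsf S_3$ arises by contracting an edge at $a$, and it is of type (B).
\end{proof}

\section{Conclusions}

For 2-connected massless graphs with four on-shell legs, we have determined all critical minors up to three loops, and all series-parallel ones at any loop order. At three loops, exactly two are needed besides the graph $K_4$ of \cite{BL}. In particular, the tennis court is not linearly reducible in any order of its Feynman parameters, although it evaluates to polylogarithms \cite{HSS}.

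Family (A) extends the on-shell ladder boxes of \cite{Pan} to ladders crossed at both ends, with a corner ladder at each leg and series-parallel insertions on all edges. It contains $K_{2,4}$, which is listed as a forbidden minor in \cite{MY}. With $s+t+u=0$ imposed, that entry does not reflect a non-linear singularity of the partial integrals.

A list for all of $\Lambda$ would have to account for arbitrary self-energy insertions, and so involves the unsolved classification for vacuum graphs. Lemmas \ref{first} and \ref{second} hold throughout $\Lambda$ and can be used to test further candidates.

\end{document}
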